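\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\oue}{\bar u^\varepsilon}
\newcommand{\Ne}{N^\varepsilon}
\newcommand{\K}{\mathcal K_\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,{\rm d}}

\title{A Short Proof of Metastability for a Radiative Gas Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohde and Viorel have shown that solutions of Hamer's radiating gas model with a small parameter $\eps$ come close to an $N$-wave at times of order $\eps^{-1}$, and then follow a diffusive $N$-wave for an exponentially long time. We give a short proof of their $L^1$-estimates which uses no regularity or decay estimate for the radiative solution. The first stage is treated by Kuznetsov's argument with the heat kernel as mollifier. The second stage rests on a smoothing estimate that is read off from the Cole--Hopf formula. The proof covers entropy solutions of any size and removes the upper limit on the time. It also shows that the radiative and the viscous Burgers solution differ by $\mathcal O(\eps^{1/2}\ln(2+\eps^{-1}))$, uniformly in time.
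\end{abstract}

\section{Introduction}
Hamer's model \cite{Hamer} for sound waves in a radiating gas leads, for $\eps\in(0,1]$ and $f(u)=u^2/2$, to the problem
\begin{equation}\label{rad}
\oue_t+f(\oue)_x=\eps\bar q^\eps_x,\qquad -\eps^2\bar q^\eps_{xx}+\bar q^\eps=\oue_x,\qquad \oue(\cdot,0)=u_0
\end{equation}
on $\R\times(0,\infty)$. Its limit for $\eps\to0$ is the inviscid Burgers problem
\begin{equation}\label{hyp}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0.
\end{equation}
For large times, the entropy solution of \eqref{hyp} retains from $u_0\in L^1(\R)$ only the masses
\[
p=-\inf_{x}\int_{-\infty}^xu_0\dd y,\qquad q=\sup_x\int_x^\infty u_0\dd y.
\]
It approaches the sharp $N$-wave
\begin{equation}\label{N}
N(x,t)=N_{p,q}(x,t)=\begin{cases}x/t&\text{if }-\sqrt{2pt}<x<\sqrt{2qt},\\0&\text{otherwise.}\end{cases}
\end{equation}
Solutions of the viscous Burgers problem
\begin{equation}\label{para}
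\ue_t+f(\ue)_x=\eps\ue_{xx},\qquad \ue(\cdot,0)=u_0
\end{equation}
tend to a diffusion wave instead. Kim and Tzavaras \cite{KT} discovered that they first spend a very long time near an explicit smooth version $\Ne$ of \eqref{N}, the diffusive $N$-wave, which we recall in \eqref{phi}. Beck and Wayne \cite{BW} explained this metastability by means of invariant manifolds.

Rohde and Viorel \cite{RV} established the same behaviour for \eqref{rad}. They work with $C^1$-data that are small enough for \eqref{rad} to have a classical solution, and that satisfy
\begin{equation}\label{H}
u_0\in W^{1,1}(\R),\qquad M_2:=\int_\R x^2|u_0'(x)|\dd x<\infty.
\end{equation}
For a time $t_0$ of order $\eps^{-1}$ and an exponentially large time $T_\eps$, their main results are
\begin{align}
\|(\oue-\ue)(t)\|_1&\lesssim\eps^{1/2}(1+t)^{1/4}&&(t\ge0),\label{a}\\
\|(\oue-N)(t_0)\|_1&\lesssim\eps^{1/4},\label{b}\\
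\|(\oue-\Ne)(t)\|_1&\le\|(\oue-\Ne)(t_0)\|_1+C\eps&&(t_0\le t<T_\eps),\label{c}\\
\|(\oue-\Ne)(t)\|_1&\lesssim\eps^{1/4}&&(t_0\le t<T_\eps).\label{d}
\end{align}
These are Theorem 3.2, Corollary 3.2, Theorem 3.3 and Corollary 3.5 of \cite{RV}. The moment condition is not needed for \eqref{c}; for its role in \eqref{d} see Remark \ref{rem:tail}. The proof of \eqref{a} in \cite{RV} combines Oleinik estimates and a second-moment bootstrap for each of $\ue$ and $\oue$ with a Gr\"onwall and interpolation argument for the integrated equations. The proof of \eqref{c} requires a five-step analysis of the derivatives of the formula for $\Ne$.

Our purpose is to prove \eqref{a}--\eqref{d} without these steps. Two arguments take their place.
\begin{itemize}
\item In Section \ref{sec:first} we compare both $\ue$ and $\oue$ with $u$ in a single computation. It involves only the total variation of the \emph{inviscid} solution, whose decay is immediate from the Lax--Oleinik formula. Theorem \ref{thm1} and Corollary \ref{cor1} contain \eqref{a} and \eqref{b}, with $\ln(2+t)$ in place of $(1+t)^{1/4}$.
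\item In Section \ref{sec:second} we use that a viscous solution at time $t$ is an average of its values at a slightly earlier time, with a kernel that is smooth on the scale $\eps\sqrt t$. This bounds all higher derivatives by the total variation. Theorem \ref{thm2} and Corollary \ref{cor2} contain \eqref{c} and \eqref{d}, with $T_\eps=\infty$.
\end{itemize}
No smallness of $u_0$ is assumed, so $\oue$ may have shocks. We quote only the basic well-posedness theory of the three problems, the Lax--Oleinik and Cole--Hopf formulas, and the inequalities of Kruzhkov and Kato.

\medskip
We end with the origin of the methods and with related work. The first argument is a version of Kuznetsov's method \cite{Kuz}, see also \cite{BP}. That it needs no regularity of the approximate solution was pointed out by Cockburn and Gremaud \cite{CG}. On bounded time intervals the rate $\eps^{1/2}$ is well known for nonlocal regularizations \cite{ST,LM,ACJ}. The possibility of a Kuznetsov-type proof of \eqref{b} is raised in \cite[Remark 3.3]{RV}. We take two further ideas from \cite{RV}: the splitting of the total variation at $|x|\sim\sqrt t$, and the reduction of \eqref{c} to a bound on a fourth derivative. The decay of inviscid solutions towards $N$-waves goes back to Hopf \cite{Hopf} and Lax \cite{Lax}. For the behaviour of \eqref{rad} as $t\to\infty$ with $\eps$ fixed we refer to \cite{Serre,Lau,CS}.

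\medskip
\textbf{Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\R)$ and $v(t)$ for $v(\cdot,t)$. The space $BV(\R)\subset L^\infty(\R)$ consists of the $w\in L^1(\R)$ for which $|w|_{BV}=\sup_{h\ne0}\|w(\cdot+h)-w\|_1/|h|$ is finite. Constants hidden in $\lesssim$ may depend on $u_0$, but not on $\eps$ or $t$. By $t_0\asymp\eps^{-1}$ we mean that $\eps t_0$ stays between two fixed positive numbers. The heat kernel $G(x,t)=(4\pi\eps t)^{-1/2}e^{-x^2/(4\eps t)}$ satisfies
\begin{equation}\label{G}
G_t=\eps G_{xx},\qquad \|G_x(t)\|_1=(\pi\eps t)^{-1/2},\qquad\int_\R|x|G(x,t)\dd x=2\sqrt{\eps t/\pi}.
\end{equation}

\section{The Burgers problem without and with viscosity}
This section contains three lemmas on \eqref{hyp} and \eqref{para}. Each follows from a classical solution formula, and the proofs are given in the appendix.

\subsection{The inviscid problem}
For data in $L^1(\R)\cap L^\infty(\R)$, the entropy solutions of \eqref{hyp} form an $L^1$-contraction semigroup, and neither $\|u(t)\|_1$ nor $|u(t)|_{BV}$ increases. They are given by the Lax--Oleinik formula \cite{Lax,Daf}. To state it, put $U_0(y)=p+\int_{-\infty}^yu_0$, so that $\inf U_0=0$, $U_0(-\infty)=p$ and $U_0(\infty)=q$. For fixed $t>0$ let $Y(x)$ be the smallest minimizer of
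\[
y\mapsto U_0(y)+\frac{(x-y)^2}{2t}.
\]
Then $Y$ is nondecreasing, and
\begin{equation}\label{LO}
u(x,t)=\frac{x-Y(x)}t\qquad\text{for almost all }x.
\end{equation}

\begin{lemma}[Decay of $u$]\label{lem:hyp}
Let $u_0$ satisfy \eqref{H}. Then, for all $t>0$,
\begin{equation}\label{decay}
|u(t)|_{BV}\lesssim(1+t)^{-1/2},\qquad\|(u-N)(t)\|_1\lesssim t^{-1/4}.
\end{equation}
If $u_0$ has compact support, the second bound improves to $t^{-1/2}$.
\end{lemma}

\subsection{The viscous problem}
Let $\mu$ be the sum of a bounded positive function and a nonnegative multiple of the Dirac mass $\delta_0$. Then
\[
v=-2\eps\,\phi_x/\phi,\qquad\phi(t)=G(t)*\mu,
\]
is a smooth solution of $v_t+f(v)_x=\eps v_{xx}$ for $t>0$, see \cite{Hopf}. We call $v$ a \emph{Cole--Hopf solution}. For $u_0\in BV(\R)$ the choice $\mu=e^{-U_0/(2\eps)}$ gives the solution $\ue\in C([0,\infty);L^1(\R))$ of \eqref{para}. It obeys the standard bounds \cite{Daf}
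\begin{equation}\label{ue}
\|\ue(t)\|_1\le\|u_0\|_1,\qquad|\ue(t)|_{BV}\le|u_0|_{BV}.
\end{equation}

For any Cole--Hopf solution the function
\begin{equation}\label{Psi}
\Psi(x,t):=e^{x^2/(4\eps t)}\phi(x,t)=\int_\R e^{xy/(2\eps t)}G(y,t)\dd\mu(y)
\end{equation}
is log-convex in $x$ by H\"older's inequality, and hence convex. Since $v=x/t-2\eps(\ln\Psi)_x$, we obtain the familiar estimates
\begin{equation}\label{Ol}
v_x\le\frac1t,\qquad\|v(t)\|_\infty^2\le\frac2t\|v(t)\|_1.
\end{equation}
The second holds because, by the first, a triangle of height $|v(x,t)|$ and base $t|v(x,t)|$ fits under the graph of $|v(t)|$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $v$ be a Cole--Hopf solution, let $t>0$, and put $s=t/(1+\eps)\in[t/2,t)$. If $\|v(s)\|_1\le m$, then for every $k\ge1$
\[
\|\partial_x^kv(t)\|_1\le C(k,m)\,(\eps\sqrt t)^{1-k}\,|v(s)|_{BV}.
\]
\end{lemma}

Now fix $t_0>0$ and put $c_1=e^{-p/(2\eps)}$, $c_2=e^{-q/(2\eps)}$. The \emph{diffusive $N$-wave} $\Ne$ is the Cole--Hopf solution with $\mu=\sqrt{4\pi\eps t_0}\,\delta_0+c_1\mathbf 1_{x<0}+c_2\mathbf 1_{x\ge0}$. In terms of $\xi=x/\sqrt{4\eps t}$ and $\Phi(\xi)=\pi^{-1/2}\int_{-\infty}^\xi e^{-y^2}\dd y$ this means
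\begin{equation}\label{phi}
\begin{gathered}
\phi=\sqrt{t_0/t}\;e^{-\xi^2}+c_1(1-\Phi(\xi))+c_2\Phi(\xi),\\
\Ne=\frac\ell\Psi,\qquad\ell(x,t)=\sqrt{\frac{t_0}t}\,\frac xt+(c_1-c_2)\sqrt{\frac\eps{\pi t}}.
\end{gathered}
\end{equation}
It is the function $N^\eps_{p,q}(x,t;t_0)$ of \cite{RV}, whose parameters are $A=1/c_1$ and $B=1-c_2/c_1$.

\begin{lemma}[Properties of $\Ne$]\label{lem:N}
For all $t_0>0$ and $t\ge t_0/2$ we have, with $m=p+q+4$,
\[
\|\Ne(t)\|_1\le m,\qquad|\Ne(t)|_{BV}\le4\sqrt{2m/t},\qquad\|(\Ne-N)(t_0)\|_1\le12\,\eps\ln6.
\]
\end{lemma}

For $t_0\asymp\eps^{-1}$, the order $\eps$ in the last bound was found in \cite[Remark 2.2]{RV} by direct integration.

\section{The radiative gas problem}
\subsection{Preliminaries}
Convolution with $\K(x)=e^{-|x|/\eps}/(2\eps)$ inverts $1-\eps^2\partial_x^2$. Therefore \eqref{rad} can be written as
\begin{equation}\label{L}
\oue_t+f(\oue)_x=\bar L\oue,\qquad\bar Lw:=\frac1\eps(\K*w-w)=\eps\,\K*w_{xx}.
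\end{equation}
An \emph{entropy solution} of $v_t+f(v)_x=g$ is a bounded function, continuous in time with values in $L^1(\R)$, such that $\eta(v)_t+\zeta(v)_x\le\eta'(v)g$ holds in distributions for all convex $\eta\in C^2(\R)$, where $\zeta'=\eta'f'$. For every $u_0\in BV(\R)$ the problem \eqref{L} has a unique global entropy solution $\oue$, with $g=\bar L\oue$, and $\|\oue(t)\|_1\le\|u_0\|_1$; see \cite{LM} and \cite[Section 2]{ACJ}. It coincides with the classical solution considered in \cite{RV} when the latter exists.

We use Kruzhkov's $L^1$-inequality \cite{Kru} in its standard form with integrable sources, see e.g.\ \cite{BCW}.

\begin{theorem}[Kruzhkov]\label{thm:K}
Let $v_1,v_2$ be entropy solutions on a time interval $I$ with sources $g_1,g_2\in L^1(\R\times I)$. Then, in distributions on $I$,
\[
\frac{\rm d}{{\rm d}t}\|v_1-v_2\|_1\le\int_\R\sigma\,(g_1-g_2)\dd x,
\]
where $\sigma=\sgn(v_1-v_2)$ on $\{v_1\ne v_2\}$ and $\sigma=\sgn(g_1-g_2)$ elsewhere.
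\end{theorem}

Both $L=\eps\partial_x^2$ and $L=\bar L$ are symmetric and satisfy Kato's inequality: if $w$ is bounded, $c\in\R$, $|\sigma|\le1$ and $\sigma\cdot(w-c)=|w-c|$, then
\begin{equation}\label{Kato}
\sigma Lw\le L|w-c|.
\end{equation}
For $\bar L$ this holds pointwise, because $\K\ge0$ and $\int\K=1$. For $\eps\partial_x^2$ and $w\in C^2$ it is the usual distributional inequality. The values of $\sigma$ on $\{w=c\}$ do not matter in that case, since $w''=0$ almost everywhere on this set.

\subsection{Dynamics up to $t\asymp\eps^{-1}$}\label{sec:first}

\begin{theorem}[$L^1$-distances between $u$, $\ue$ and $\oue$]\label{thm1}
Let $u_0\in BV(\R)$, and let $v$ be either $\ue$ or $\oue$. Then, for all $t\ge0$,
\begin{equation}\label{Kuz}
\|(v-u)(t)\|_1\le2\sqrt{\frac\eps\pi}\left(\sqrt t\,|u(t)|_{BV}+\int_0^t\frac{|u(s)|_{BV}}{\sqrt s}\dd s\right).
\end{equation}
If \eqref{H} holds, then
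\begin{equation}\label{log}
\|(v-u)(t)\|_1\lesssim\eps^{1/2}\ln(2+t),\qquad\|(\oue-\ue)(t)\|_1\lesssim\eps^{1/2}\ln(2+t).
\end{equation}
In particular \eqref{a} is true.
\end{theorem}

\begin{proof}
Let $L$ be the dissipation operator in the equation for $v$, and define
\[
D(z,t)=\int_\R|v(x+z,t)-u(x,t)|\dd x,\qquad F(t)=\int_\R D(z,t)G(z,t)\dd z.
\]
The function $D$ is bounded and continuous. Moving the shift from $v$ to $u$ shows that $D(\cdot,t)$ is Lipschitz with $|D_z|\le|u(t)|_{BV}$. By \eqref{G},
\begin{equation}\label{DF}
|D(0,t)-F(t)|\le2\sqrt{\eps t/\pi}\;|u(t)|_{BV},
\end{equation}
and so $F(0+)=0$.

For each $z$, the translate $v(\cdot+z,\cdot)$ is an entropy solution with source $(Lv)(\cdot+z,\cdot)$. This source is integrable over $\R\times I$ for compact $I\subset(0,\infty)$; for $v=\ue$ this follows from Lemma \ref{lem:smooth} and \eqref{ue}. Theorem \ref{thm:K} gives
\[
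D_t(z,t)\le\int_\R\sigma(x,z,t)\,(Lv)(x+z,t)\dd x.
\]
We multiply by $G(z,t)$ and integrate in $z$. For fixed $(x,t)$ we apply \eqref{Kato} in the variable $z$, with the constant $c=u(x,t)$, and move $L$ onto $G$. In distributions on $(0,\infty)$ this yields
\[
F'(t)\le\int_\R D\,(G_t+LG)\dd z.
\]
Here $G_t=\eps(G_z)_z$, and $LG$ is either $\eps(G_z)_z$ or $\eps(\K*G_z)_z$. One integration by parts therefore gives
\[
F'(t)\le2\eps\,\|G_z(t)\|_1\,|u(t)|_{BV}=2\sqrt{\frac\eps{\pi t}}\;|u(t)|_{BV}.
\]
Integrating in time and using \eqref{DF} proves \eqref{Kuz}. The bounds \eqref{log} follow from Lemma \ref{lem:hyp}, the estimate $\int_0^t(s(1+s))^{-1/2}\dd s\lesssim\ln(2+t)$ and the triangle inequality.
\end{proof}

Adding the second bound of \eqref{decay} to \eqref{log} gives \eqref{b}.

\begin{corollary}[$L^1$-distance to the sharp $N$-wave]\label{cor1}
Let $u_0$ satisfy \eqref{H}. Then, for all $t>0$,
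\[
\|(\oue-N)(t)\|_1\lesssim\eps^{1/2}\ln(2+t)+t^{-1/4}.
\]
For $t\asymp\eps^{-1}$ this distance is thus $\lesssim\eps^{1/4}$. If $u_0$ has compact support, it is $\lesssim\eps^{1/2}\ln(2+\eps^{-1})$ at such times.
\end{corollary}

\subsection{Dynamics after $t\asymp\eps^{-1}$}\label{sec:second}
At large times every viscous solution with bounded $L^1$-norm and variation almost solves \eqref{L}, with an error that is integrable in time.

\begin{theorem}[Persistence of the $L^1$-distance]\label{thm2}
Let $u_0\in BV(\R)$ and $t_0>0$. Let $v$ be a Cole--Hopf solution with $\|v(s)\|_1\le m$ and $|v(s)|_{BV}\le b$ for all $s\ge t_0/2$. Then
\begin{equation}\label{pers}
\|(\oue-v)(t)\|_1\le\|(\oue-v)(t_0)\|_1+C(m)\,b\,t_0^{-1/2}\qquad\text{for all }t\ge t_0.
\end{equation}
In particular
\begin{equation}\label{persN}
\|(\oue-\Ne)(t)\|_1\le\|(\oue-\Ne)(t_0)\|_1+\frac{C(p,q)}{t_0}\qquad\text{for all }t\ge t_0,
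\end{equation}
which for $t_0\asymp\eps^{-1}$ is \eqref{c} with $T_\eps=\infty$.
\end{theorem}

\begin{proof}
By \eqref{Ol} and Lemma \ref{lem:smooth}, for $t\ge t_0$ the function $v$ is bounded, and $v_{xx}$ and $v_t$ are bounded in $L^1(\R)$. So $v$ is an entropy solution with source $\eps v_{xx}$. Put $\psi=\oue-v$. As in \cite{RV}, two applications of the identity in \eqref{L} show that the difference of the sources is
\[
\bar L\oue-\eps v_{xx}=\bar L\psi+\eps(\K*v_{xx}-v_{xx})=\bar L\psi+\eps^3\K*\partial_x^4v.
\]
By \eqref{Kato} we have $\int\sigma\bar L\psi\dd x\le\int\bar L|\psi|\dd x=0$. Hence Theorem \ref{thm:K} and Lemma \ref{lem:smooth} with $k=4$ give
\[
\frac{\rm d}{{\rm d}t}\|\psi(t)\|_1\le\eps^3\|\partial_x^4v(t)\|_1\le C(m)\,b\,t^{-3/2}.
\]
Integration proves \eqref{pers}. For $v=\Ne$, Lemma \ref{lem:N} allows $m=p+q+4$ and $b=8\sqrt{m/t_0}$.
\end{proof}

\begin{corollary}[Metastability, uniformly in time]\label{cor2}
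Let $u_0$ satisfy \eqref{H} and let $t_0\asymp\eps^{-1}$. Then
\[
\sup_{t\ge t_0}\|(\oue-\Ne)(t)\|_1\lesssim\eps^{1/4},\qquad\sup_{t\ge0}\|(\oue-\ue)(t)\|_1\lesssim\eps^{1/2}\ln(2+\eps^{-1}).
\]
In particular \eqref{d} is true. If $u_0$ has compact support, the first supremum is also $\lesssim\eps^{1/2}\ln(2+\eps^{-1})$.
\end{corollary}

\begin{proof}
For the first supremum, estimate the right-hand side of \eqref{persN} by Corollary \ref{cor1} and the last bound of Lemma \ref{lem:N}. For the second, use \eqref{log} on $[0,t_0]$, and then \eqref{pers} with $v=\ue$ and the bounds \eqref{ue}.
\end{proof}

\begin{remark}\label{rem:tail}
The statement of \cite[Corollary 3.5]{RV} does not repeat the moment condition, but inherits it from \eqref{b}, on which its proof relies. Some such condition is necessary. Take $u_0=\delta(1+x^2)^{-5/8}$ with any $\delta>0$, and put $t_0=1/\eps$ and $R=\sqrt{2qt_0}$. Test \eqref{L} with $\chi(x/R)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The flux term is nonnegative and $|\bar L[\chi(\cdot/R)]|\lesssim\eps R^{-2}$. For small $\eps$ we get
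\[
\int_R^\infty|\oue(x,t_0)|\dd x\ge\int_{2R}^\infty u_0\dd x-CR^{-2}\gtrsim\eps^{1/8}.
\]
Since $N(x,t_0)=0$ for $x>R$, the bound \eqref{b} fails for this datum. By Lemma \ref{lem:N}, so does \eqref{d}.
\end{remark}

\section{Conclusions}
Both stages of the metastable evolution follow from Kruzhkov's inequality, applied once with the inviscid solution and once with a viscous solution. All the regularity that is needed belongs to these comparison functions and comes from their explicit formulas. From the radiative model we have used only Kato's inequality and the resolvent identity in \eqref{L}. For this reason shocks of $\oue$ and the late transition to a diffusion wave need no separate treatment. We do not claim that the rate $\eps^{1/2}\ln(2+\eps^{-1})$ is optimal.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:hyp}]
For $t\le1$ both left-hand sides in \eqref{decay} are bounded, so let $t\ge1$. Put $r=\sqrt{2t\|u_0\|_1}$, and use the representative \eqref{LO} of $u(t)$.

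\textbf{Step 1:} (Total variation)
Comparing the minimizer $Y(x)$ with the competitor $x$ gives $|x-Y(x)|\le r$. Let $X=r+\sqrt t$. As $Y$ is monotone, \eqref{LO} bounds the variation of $u(t)$ on $[-X,X]$ by $(4X+2r)/t\lesssim t^{-1/2}$. Since $U_0\in C^1$, minimality also gives $u(x,t)=u_0(Y(x))$. For $|x|\ge X$ we have $|Y(x)|\ge\sqrt t$. By the monotonicity of $Y$, the remaining variation is at most $\int_{|y|\ge\sqrt t}|u_0'|\dd y\le M_2/t$.

\textbf{Step 2:} (Distance to $N$ for bounded data supported in $[-R,R]$)
In this case $U_0\ge0$ vanishes at some $y_0\in[-R,R]$, is constant on $(-\infty,-R]$, and equals $q$ on $[R,\infty)$. Let $x>0$ and $x_*=\sqrt{2qt}\le r$.
\begin{itemize}
\item If $|Y(x)|>R$, then $U_0$ is constant near $Y(x)$, so $Y(x)=x$ and $u(x,t)=0$. Comparison with $y_0$ gives $q\le(x+R)^2/(2t)$, that is, $x\ge x_*-R$.
\item If $|Y(x)|\le R$, then $|u(x,t)-x/t|\le R/t$. Moreover $x\le x_*+R$, because for $x>R$ comparison with $x$ gives $(x-R)^2/(2t)\le q$.
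\end{itemize}
In both cases
\[
|(u-N)(x,t)|\le\frac Rt\,\mathbf 1_{x\le x_*+R}+\frac xt\,\mathbf 1_{|x-x_*|\le R}.
\]
The half-line $x<0$ is symmetric, and we obtain $\|(u-N)(t)\|_1\le6R(r+R)/t$. For fixed $R$ this is Lax's rate $t^{-1/2}$.

\textbf{Step 3:} (Truncation)
By \eqref{H} we have $|u_0(x)|\le M_2/x^2$, so $\omega:=\int_{|x|>R}|u_0|\dd x\le2M_2/R$. Replacing $u_0$ by $u_0\mathbf 1_{[-R,R]}$ changes each of $p$, $q$ and $u(t)\in L^1(\R)$ by at most $\omega$. Since $\|(N_{p,q}-N_{p',q'})(t)\|_1=|p-p'|+|q-q'|$, Step 2 gives
\[
\|(u-N)(t)\|_1\le\frac{6R(r+R)}t+\frac{6M_2}R.
\]
It remains to take $R=t^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Put $h=\eps\sqrt s$, so that $h^2=\eps(t-s)$. Let $w(y)=v(hy,s)$, $\theta(y)=\phi(hy,s)$ and $\Gamma(y)=e^{-y^2/4}$. Both $\phi$ and $v\phi=-2\eps\phi_x$ pass from time $s$ to time $t$ by convolution with $G(t-s)$. Therefore
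\[
v(hx,t)=\int_\R P(x,y)w(y)\dd y,\qquad P(x,y)=\frac{\Gamma(x-y)\theta(y)}{(\Gamma*\theta)(x)}.
\]
By \eqref{Ol} we have $|(\ln\theta)'|=h|w|/(2\eps)\le\sqrt{m/2}=:\lambda$, and hence
\[
e^{-\lambda|x-y|}\le\theta(y)/\theta(x)\le e^{\lambda|x-y|}.
\]
With constants that depend only on $k$ and $m$, it follows for $0\le j\le k$ that
\[
(\Gamma*\theta)(x)\ge C^{-1}\theta(x),\qquad|(\Gamma^{(j)}*\theta)(x)|\le C\theta(x),\qquad|\Gamma^{(j)}(x-y)|\,\theta(y)\le Ce^{-|x-y|}\theta(x).
\]
The quotient rule now gives $|\partial_x^kP(x,y)|\le Ce^{-|x-y|}$. Since $\int P\dd y=1$, we have $\int\partial_x^kP\dd y=0$, and so
\[
h^k|(\partial_x^kv)(hx,t)|=\left|\int_\R\partial_x^kP(x,y)\,\big(w(y)-w(x)\big)\dd y\right|\le C\int_\R e^{-|z|}\,|w(x+z)-w(x)|\dd z.
\]
Integration in $x$ yields $h^{k-1}\|\partial_x^kv(t)\|_1\le2C|w|_{BV}=2C|v(s)|_{BV}$. Finally, $h\ge\eps\sqrt{t/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
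We use that $\Ne=\ell/\Psi$, where $\ell$ is affine and increasing in $x$, and $\Psi$ is positive and convex in $x$.

\textbf{Step 1:} (Mass)
The function $\Ne=-2\eps(\ln\phi)_x$ changes sign once. Thus $\phi$ rises from $c_1$ to its maximum and then falls to $c_2$, and
\[
\|\Ne(t)\|_1=p+q+4\eps\ln\max\phi(t).
\]
For $t\ge t_0/2$ we have $\phi\le\sqrt2+1<e$, which gives the first bound.

\textbf{Step 2:} (Total variation)
For every $\lambda>0$ the sets $\{\pm\Ne(t)>\lambda\}=\{\lambda\Psi\mp\ell<0\}$ are intervals, by convexity. So the positive and the negative part of $\Ne(t)$ are unimodal, and $|\Ne(t)|_{BV}\le4\|\Ne(t)\|_\infty$. The second bound follows from \eqref{Ol}.

\textbf{Step 3:} (Distance to $N$)
Let $t=t_0$ and $Q(x)=\int_0^xN(y,t_0)\dd y$. For $x\ge0$ we have
\[
e^{-Q/(2\eps)}=\max\{e^{-\xi^2},c_2\},\qquad\Phi(\xi)\ge\tfrac12,\qquad1-\Phi(\xi)\le e^{-\xi^2}.
\]
Hence \eqref{phi} gives
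\begin{equation}\label{two}
\tfrac12\le\phi\,e^{Q/(2\eps)}\le3,
\end{equation}
and by symmetry this also holds for $x\le0$. So the primitive $-2\eps\ln\phi-Q$ of $\Ne-N$ has oscillation at most $2\eps\ln6$. On $(-\sqrt{2pt_0},\sqrt{2qt_0})$ the function $\Ne-N$ is nonincreasing by \eqref{Ol}. On the two remaining half-lines it has the sign of $\ell$. Thus $\R$ splits into at most six intervals on which $\Ne-N$ does not change sign, and each contributes at most $2\eps\ln6$ to the $L^1$-norm.
\end{proof}

\begin{remark}
The parameters $c_1,c_2$ are those used in the proofs of \cite{RV}. They give $\Ne(t_0)$ the masses $p+\mathcal O(\eps)$ and $q+\mathcal O(\eps)$. For $p,q>0$ one obtains exactly $p$ and $q$ by multiplying the Dirac mass in $\mu$ by the factor $a$ for which $\max\phi(t_0)=1$. This factor satisfies $1-e^{-\min\{p,q\}/2}\le a\le1$. All results hold for this normalization too. The only change in the estimates is that $\frac12$ becomes $\min\{a,\frac12\}$ in \eqref{two}, which alters the last constant in Lemma \ref{lem:N}.
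\end{remark}

\end{document}
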